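\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PBA}{\mathsf{PBA}}
\newcommand{\PWA}{\mathsf{PWA}}
\newcommand{\PCA}{\mathsf{PCA}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Stwo}{\mathbf{\Sigma}^0_2}
\newcommand{\Ptwo}{\mathbf{\Pi}^0_2}
\newcommand{\Diff}{\mathsf{Diff}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\loss}{\mathsf{loss}}
\newcommand{\set}{\mathsf{set}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reach}{\rightsquigarrow}

\begin{document}
\title{Topology, Weakness, and Finite Index\\ in Probabilistic Büchi Automata}
\author{Claude}
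\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
By the theorems of Landweber and Wagner, the topological complexity of a regular
$\omega$-language determines which acceptance condition it needs. We prove the
same for the languages of probabilistic Büchi automata (PBA) with positive
semantics, which need not be regular. Such a language is accepted by an
almost-sure PBA iff it is in $\Ptwo$, and by a weak PBA with positive semantics
iff it is in $\Stwo$. The finite levels of the difference hierarchy over $\Stwo$
correspond exactly to the parity index of 0/1 automata. We also show that a
threshold language can be accepted under positive semantics iff it has finitely
many residuals. These results prove a conjecture of Löding and Pirogov on weak
PBA, and they give an exact criterion for the regularity of countably ambiguous
PBA under threshold semantics.
\end{abstract}

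\section{Introduction}

Probabilistic automata, which go back to Rabin \cite{rabin}, choose their
transitions at random. Baier and Größer \cite{bg} combined them with the Büchi
condition. The resulting probabilistic Büchi automata (PBA) assign to every
infinite word the probability of its accepting runs. One obtains a language by
asking that this number is greater than 0 (positive semantics), equal to 1
(almost-sure semantics), or above some $\lambda$ (threshold semantics). Already
the first two choices lead beyond the regular languages \cite{bg,bgb}, so it is
natural to ask how much of the theory of regular $\omega$-languages is left.

A central part of that theory links acceptance conditions to topology. Landweber
\cite{landweber} proved that a regular language has a deterministic Büchi
automaton iff it belongs to the Borel class $\Ptwo$. Dually, $\Stwo$ corresponds
to the co-Büchi condition. Wagner \cite{wagner} extended this to a complete
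classification (see also \cite{barua}). In particular, the number of priorities
that a deterministic parity automaton needs is given by the level of its language
in the difference hierarchy over $\Stwo$.

Several results suggest a similar picture for PBA. Baier, Größer and Bertrand
\cite{bgb} showed that positive PBA are closed under complement. Chadha, Sistla
and Viswanathan \cite{csv} showed that almost-sure PBA define $\Ptwo$ sets, that
positive PBA define exactly the Boolean combinations of their languages, and that
a \emph{regular} language has an almost-sure PBA iff it has a deterministic Büchi
automaton. Löding and Pirogov \cite{lp} introduced weak PBA (PWA) and proved that
positive PWA define the complements of the almost-sure languages. Using a theorem
of Staiger \cite{staiger}, they showed that a language with both a positive and an
almost-sure PWA is accepted by a deterministic weak automaton. They conjectured
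that a language with both a positive PBA and a threshold PWA has a positive PWA.
To our knowledge, the step from a topological bound to an automaton has so far
been made only in cases where the language is regular.

In this paper we make this step for all languages of positive PBA. Such a language
has an almost-sure PBA iff it is in $\Ptwo$, and a positive PWA iff it is in
$\Stwo$. On the higher levels, the role of deterministic automata is taken by 0/1
automata, which accept each word with probability 0 or 1. We show that the $k$-th
level of the difference hierarchy corresponds to 0/1 parity automata with $k+1$
priorities. We also show that positive PBA have the same Wadge degrees as regular
languages.

The classical proofs compare the loops of a finite graph. In a PBA the relevant
loops exist only in the limit: they are sequences of words that lead from a set of
states back to this set with probability tending to 1. Their existence is
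undecidable \cite{go}, and an automaton cannot observe which of them its input is
following. Our main tool is a co-Büchi automaton that tests all candidates on
disjoint windows of the input and selects a candidate only at the end of each
window. The windows are cut by random clocks that adapt to the input. With this
test we show that every language of a positive PBA has a least $\Stwo$ superset
compatible with its Myhill--Nerode relation, and that this superset is accepted by
a PWA.

We then turn to threshold semantics. Languages of positive PBA have finite index,
that is, finitely many residuals \cite{lp}. We prove that this is the only
difference between the two semantics: a threshold language has a positive PBA iff
it has finite index. Together with our version of Landweber's theorem, this gives
the conjecture of \cite{lp} in a stronger form. The proof also yields a
regularity criterion. Under threshold semantics, finite ambiguity implies
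regularity and polynomial ambiguity does not \cite{lp}. We show that the threshold
language of a countably ambiguous PBA is regular iff it has finite index. This
covers in particular the hierarchical PBA studied in \cite{csv,csv-th}. For
infinite index we show that threshold languages are still Boolean combinations of
$\Stwo$ sets, but that topology no longer determines the acceptance condition. The
example answers the question of \cite{lp} on non-strict thresholds.

Section~\ref{sec:prelim} fixes notation and collects the results that we use.
Section~\ref{sec:top} relates topology and acceptance conditions,
Section~\ref{sec:thr} deals with threshold semantics, and Section~\ref{sec:concl}
concludes. Two proofs are given in the appendix.

\section{Preliminaries}
\label{sec:prelim}

For a word $w=w_0w_1\ldots\in\Sigma^\omega$ over a finite alphabet we write
$w[s,t)$ for $w_s\ldots w_{t-1}$ and $w[t,\infty)$ for the suffix starting at $t$.

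A \emph{probabilistic parity automaton} (PPA) $\cA=(Q,\Sigma,\delta,\mu_0,c)$ has
a finite set $Q$ of states, a distribution $\delta(q,a,\cdot)$ on $Q$ for each
state $q$ and letter $a$, an initial distribution $\mu_0$, and priorities
$c:Q\to\mathbb{N}$. Probabilities are arbitrary reals. For $u\in\Sigma^*$, we write
$\delta(q,u,S)$ for the probability of being in $S\subseteq Q$ after reading $u$
from $q$, and $\mu_u$ for the distribution after reading $u$ from $\mu_0$. Runs use
only initial states and transitions of positive probability. A run is
\emph{accepting} if the largest priority that it sees infinitely often is even.

A \emph{Büchi} automaton (PBA) has priorities in $\{1,2\}$, and its states of
priority 2 are \emph{final}. A \emph{co-Büchi} automaton (PCA) has priorities in
$\{0,1\}$, and its states of priority 1 are \emph{bad}. A PBA is \emph{weak} (PWA)
if $c$ is constant on each strongly connected component (SCC), and it can then also
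be seen as a PCA. The \emph{dual} of an automaton exchanges accepting and rejecting
runs by shifting all priorities by one. Duality exchanges PBA and PCA and preserves
weakness.

We write $\cA(w)$ for the probability that $\cA$ accepts $w$, and put
$L^{>\lambda}(\cA)=\{w\mid\cA(w)>\lambda\}$. The languages $L^{\geq\lambda}(\cA)$
and $L^{=1}(\cA)$ are defined in the same way. A \emph{threshold language} is any
language $L^{>\lambda}(\cA)$ or $L^{\geq\lambda}(\cA)$ with a PPA $\cA$ and
$\lambda\in[0,1]$. A \emph{0/1 automaton} has $\cA(w)\in\{0,1\}$ for all $w$ and
accepts $L^{=1}(\cA)$. As in \cite{lp}, classes of languages are denoted by
$\LL^{>0}(\PBA)$, $\LL^{\geq\lambda}(\PWA)$, and so on. We abbreviate
\[ \WW:=\LL^{>0}(\PWA). \]

A \emph{skeleton} $\cD$ is a complete deterministic finite automaton without
acceptance condition in which all states are reachable. We write $d\cdot u$ for the
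state reached on $u$ from $d$, and $[u]$ for the state reached from the initial
state. When a word $w$ is fixed, we put $d_t:=[w[0,t)]$. For
$Z\subseteq\Sigma^\omega$ let
\[ \Sat_\cD(Z):=\{u'v\mid uv\in Z,\ [u]=[u']\}. \]
We call $Z$ \emph{$\cD$-saturated} if $\Sat_\cD(Z)=Z$. Every set $\Sat_\cD(Z)$ is
$\cD$-saturated. A language $L$ has \emph{finite index} if it has finitely many
residuals $\{v\mid uv\in L\}$, or equivalently, if it is $\cD$-saturated for some
$\cD$. The class of these languages is denoted by $\FF$.

We use the Cantor topology on $\Sigma^\omega$ and refer to \cite{kechris} for
background. The class $\Stwo$ consists of the countable unions of closed sets, and
$\Ptwo$ of their complements. For a class $\mathbb{C}$ closed under finite unions
and intersections, its \emph{difference hierarchy} is
\[ \Diff_0(\mathbb{C})=\{\emptyset\},\qquad
   \Diff_{k+1}(\mathbb{C})=\{Z\setminus Y\mid Z\in\mathbb{C},\ Y\in\Diff_k(\mathbb{C})\}. \]
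Equivalently, a set is in $\Diff_k(\mathbb{C})$ if, for some chain
$Z_1\supseteq\dots\supseteq Z_k$ in $\mathbb{C}$, it consists of the words that lie
in an odd number of the $Z_i$. The classes $\Diff_k(\Stwo)$ exhaust the Boolean
combinations of $\Stwo$ sets.

\begin{proposition}[Known results]
\label{prp:known}
\begin{enumerate}
\item The class $\LL^{>0}(\PBA)$ contains the regular languages and is closed under
  Boolean operations. Under positive semantics, every probabilistic automaton whose
  acceptance condition is a regular set of state sequences has an equivalent PBA
  \cite{bg,bgb}.
\item $\WW=\LL^{>0}(\PCA)$, and the complements of these languages form the class
  $\LL^{=1}(\PWA)=\LL^{=1}(\PBA)$ \cite[Sect.~5]{lp}.
\item $\LL^{>0}(\PBA)\subseteq\FF$, whereas $\LL^{>\lambda}(\PWA)\not\subseteq\FF$
  for $\lambda\in\,]0,1[$ \cite[Sect.~5]{lp}.
\item $\LL^{\geq\lambda}(\PBA)\subseteq\Ptwo$, and dually
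  $\LL^{>\lambda}(\PCA)\subseteq\Stwo$, for $\lambda\in[0,1]$. The class
  $\LL^{>0}(\PBA)$ is the Boolean closure of $\LL^{=1}(\PBA)$ \cite{csv}.
\item Every language in $\LL^{=1}(\PBA)$ has a 0/1 PBA
  \cite[proof of Theorem~4.13]{bgb}. Dually, every language in $\WW$ has a 0/1 PCA.
\end{enumerate}
\end{proposition}

The class $\WW$ is closed under finite unions (choose one of the automata at
random) and intersections (run independent copies of co-Büchi automata). It is also
closed under $\Sat_\cD$. To see this, let $\cW$ be a PCA. A new PCA simulates $\cD$
in bad states. After each letter, with probability $\frac12$, it jumps to a random
state of $\cW$ that is reachable on some word $u$ for which $[u]$ is the current
state of $\cD$. Under positive semantics it accepts $\Sat_\cD(L^{>0}(\cW))$.

We often use Lévy's 0--1 law: the conditional probability of an event, given the
first $t$ steps of the process that determines it, converges almost surely to the
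indicator of the event. The following consequence is a simple part of the tail
structure of finite non-homogeneous Markov chains \cite{blackwell}. For a fixed
word $w$, let $X_t$ be the state of the random run at time $t$, and let $\acc_t(q)$
be the probability of accepting $w[t,\infty)$ from $q$.

\begin{lemma}
\label{lem:limit}
Let $\cA$ be a PPA, $\cD$ a skeleton and $\cA(w)>0$. There are a state $d$ of $\cD$,
a non-empty set $S\subseteq Q$ and times $t_1<t_2<\dots$ with $d_{t_i}=d$ such that,
for $i\to\infty$:
\begin{enumerate}
\item for all $q\in S$ we have $\acc_{t_i}(q)\to1$ and $\Pr(X_{t_i}=q)\to m(q)$,
  where $m(q)>0$ and $\sum_{q\in S}m(q)=\cA(w)$;
\item $\alpha_i:=\sup_{j>i}\max_{q\in S}\delta(q,w[t_i,t_j),Q\setminus S)\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the times so that $d_{t_i}$ is constant and, for all $q\in Q$, both
$\Pr(X_{t_i}=q)$ and $\acc_{t_i}(q)$ converge, say to $m(q)$ and $y(q)$. Let $E$ be
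the event that the run accepts. By Lévy's law, $\acc_t(X_t)$ converges almost surely
to the indicator of $E$. Hence $y(q)\in\{0,1\}$ whenever $m(q)>0$. Put
$S:=\{q\mid m(q)>0,\ y(q)=1\}$. Then the probability $e_i$ of the symmetric
difference of $E$ and $\{X_{t_i}\in S\}$ tends to 0, which gives (1). Statement (2)
follows from $\Pr(X_{t_i}\in S,\ X_{t_j}\notin S)\leq e_i+e_j$ and $m(q)>0$.
\qed
\end{proof}

\section{Topology and Weakness}
\label{sec:top}

We first construct the co-Büchi test mentioned in the introduction. We use it to
approximate a positive PBA from above by a weak one, and then iterate this
approximation.

\subsection{A test for surviving sets of states}

Let $\cB$ be a probabilistic transition structure with states
$P_\bot=P\cup\{\bot\}$, where $\bot\notin P$ is a sink. A run \emph{dies} when it
enters $\bot$. For a fixed word $w$, let $\loss_t(p)$ be the probability that a run
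from $p$ on $w[t,\infty)$ dies. Let $\cD$ be a skeleton, and for each of its states
$d$ let $\cU_d$ be a family of subsets of $P$ that is closed under supersets.

We want to check that $\cU_{d_t}$ contains a set whose states are all unlikely to
die. One cannot simply guess such a set and follow one run from each of its states,
because for a wrong guess all these runs may still survive with positive
probability. The test has to be repeated forever, and its false alarms have to be
summable. We use restarts in the style of the breakpoint construction \cite{mh},
and we time them by the coalescence of random maps, a device known from exact
sampling \cite{pw}.

\begin{lemma}[Window test]
\label{lem:test}
There is a language $K\in\WW$ such that the following holds for all
$w\in\Sigma^\omega$.
\begin{enumerate}
\item Let $(Y_t)_{t\geq t_0}$ be the random run of $\cB$ on $w[t_0,\infty)$ from
  some distribution, and let $\eta>0$. If
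  $\{p\in P\mid\Pr(Y_t=p)\geq\eta\}\in\cU_{d_t}$ for all $t\geq t_0$, then $w\in K$.
\item If $w\in K$, then for every $\eps\in\,]0,1]$ there is a time $t$ with
  $\{p\in P\mid\loss_t(p)<\eps\}\in\cU_{d_t}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We construct a PCA $\cW$ and put $K:=L^{>0}(\cW)$. Let $N:=|P_\bot|$. The automaton
simulates $\cD$. On each letter $a$ it draws a fresh random map $P_\bot\to P_\bot$,
which sends each $p$ to an $a$-successor chosen according to $\cB$. We call the
sequence of these maps the \emph{flow}, and write $\varphi_{s,t}$ for the
composition of the maps drawn on $w[s,t)$. For fixed $s$ and $p$, the sequence
$(\varphi_{s,t}(p))_{t\geq s}$ is a random run of $\cB$.

For each $r\in\{1,\dots,N\}$ there is a \emph{clock} $r$. It ticks at time 0, and
after a tick at time $s$ it ticks next at the first time $s'>s$ with
$|\varphi_{s,s'}(P_\bot)|\leq r$, if there is one. At a tick at time $s$, the clock
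starts a \emph{probe} in every $p\in P$. Probes are runs of $\cB$ that are
independent of each other and of the flow. At the next tick, let $R$ be the set of
those $p$ whose probe has not died. The clock raises an \emph{alarm} if
$R\notin\cU_{d_s}$, and in any case it replaces the probes by new ones. Each clock
only has to store $d_s$, the current image of the flow, and the positions of its
probes. A state of $\cW$ is bad if some clock has just raised an alarm.

(1.) Condition on the flow, so that the ticks $s_0<s_1<\dots$ of a given clock are
fixed. For $s_i\geq t_0$, the set $T_i:=\{p\in P\mid\Pr(Y_{s_i}=p)\geq\eta\}$ is in
$\cU_{d_{s_i}}$. So an alarm at $s_{i+1}$ requires that the probe from some
$p\in T_i$ has died. The probability of this is at most
\[ \sum_{p\in T_i}\delta_\cB(p,w[s_i,s_{i+1}),\{\bot\})
   \ \leq\ \frac1\eta\Pr(Y_{s_i}\neq\bot,\ Y_{s_{i+1}}=\bot). \]
The events on the right are disjoint, so these bounds sum to at most $1/\eta$. By
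the Borel--Cantelli lemma, each clock almost surely raises only finitely many
alarms. Hence $\cW(w)=1$.

(2.) For a given flow let $\rho_s:=\lim_{t\to\infty}|\varphi_{s,t}(P_\bot)|$. Since
$\varphi_{s,t}(P_\bot)\subseteq\varphi_{s+1,t}(P_\bot)$, the sequence $\rho_s$ is
non-decreasing, and so it is eventually constant. As $\cW(w)>0$, there are $r$ and
$t_1$ such that the event
\[ E:\quad\text{there is no alarm after time $t_1$, and $\rho_s=r$ for all $s\geq t_1$} \]
has positive probability. On $E$, clock $r$ ticks infinitely often. By Lévy's law
there is thus a finite history $h$ of all random choices, of positive probability
and ending with a tick of clock $r$ at some time $s\geq t_1$, such that
\begin{equation}
\label{eq:levy}
 \Pr(E\mid h)>1-(\eps/2)^N .
\end{equation}
Let $H:=\{p\in P\mid\loss_s(p)\geq\eps\}$. We show that $P\setminus H\in\cU_{d_s}$.
If $H=\emptyset$, this holds because on $E$ the next tick raises no alarm.

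Otherwise, for $p\in H$ let $m_p$ be the least time by which a run started in $p$ at
time $s$ has died with probability at least $\eps/2$. Let $m$ be the largest of
these times, attained by $p^*$. Given $h$, consider two events:
\begin{itemize}
\item All probes that clock $r$ starts in $H$ at time $s$ die by time $m$ (if they
  are continued that long). This has probability at least $(\eps/2)^{|H|}$.
\item The run $(\varphi_{s,t}(p^*))_{t\geq s}$ dies at some time $t^*\geq m$. This
  has probability at least $\eps-\eps/2$, by the minimality of $m_{p^*}$.
\end{itemize}
The two events are independent and $|H|<N$. By \eqref{eq:levy}, with positive
probability both occur together with $E$. In this case the image
$\varphi_{s,t}(P_\bot)$ becomes smaller at time $t^*$, since it always contains
$\bot$. Its size at time $t^*$ is still at least $\rho_s=r$, so it was larger than
$r$ before. The next tick of clock $r$ therefore comes at a time $\geq t^*\geq m$,
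and at this tick $R\subseteq P\setminus H$. There is no alarm, so $R\in\cU_{d_s}$,
and hence $P\setminus H\in\cU_{d_s}$.
\qed
\end{proof}

\subsection{From positive to weak automata}

Fix a PBA $\cA$ with $n$ states, let $L:=L^{>0}(\cA)$, and fix a skeleton $\cD$ such
that $L$ is $\cD$-saturated. A \emph{configuration} is a pair $(d,S)$ of a state of
$\cD$ and a non-empty set $S\subseteq Q$. We write $(d,S)\reach(d',S')$ if for every
$\eps>0$ there is a word $u\in\Sigma^*$ with $d\cdot u=d'$ and
$\delta(q,u,S')\geq1-\eps$ for all $q\in S$. There are only finitely many
configurations, so we can fix $\gamma\in\,]0,1]$ such that
\begin{equation}
\label{eq:gap}
 (d,S)\not\reach(d',S')\ \text{ and }\ d\cdot u=d'
 \quad\Longrightarrow\quad
 \max_{q\in S}\delta(q,u,Q\setminus S')\geq\gamma .
\end{equation}

Let $x=(d,S)$. An \emph{$\eps$-loop} at $x$ is a word $z$ with $d\cdot z=d$ and
$\delta(q,z,S)\geq1-\eps$ for all $q\in S$. It is an \emph{accepting} $\eps$-loop if
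it is non-empty and, from every $q\in S$, the run on $z$ both visits a final state
and ends in $S$ with probability at least $1-\eps$. We call $x$ \emph{accepting} if
it has an accepting $\eps$-loop for every $\eps>0$, and $\mu_u(S)>0$ for some $u$
with $[u]=d$. Sets of states with such loops are used in \cite{csv} to
characterize non-emptiness.

For each accepting $x$ we define a language $K_x\in\WW$. Informally, it consists of
the words that eventually stay among configurations that can be reached from $x$
and can return to $x$. For a tuple $\bar q\in Q^n$, let $\set(\bar q)$ be the set of
its entries. The structure $\cB_x$ has the states $\bot$ and
\[ P:=\{(d',\bar q)\mid \bar q\in Q^n,\ (d',\set(\bar q))\reach x\}. \]
It moves the first component according to $\cD$ and the $n$ entries of $\bar q$
independently according to $\cA$, and it enters $\bot$ if the result is not in $P$.
The family $\cU_{d'}$ consists of those subsets of $P$ that contain
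$\{d'\}\times T^n$ for some $T$ with $x\reach(d',T)$. Let $K_x$ be the language that
Lemma~\ref{lem:test} provides for these data.

\begin{lemma}
\label{lem:complete}
Every $w\in L$ belongs to $K_x$ for some accepting configuration $x$.
\end{lemma}
\begin{proof}
Take $d$, $S$, $t_i$ and $\alpha_i$ from Lemma~\ref{lem:limit}, and let $x:=(d,S)$.
We have $\mu_{w[0,t_i)}(S)>0$ for large $i$. Given $\eps>0$, choose $i$ such that
$\alpha_i<\eps/2$ and $\acc_{t_i}(q)>1-\eps/2$ for all $q\in S$. Then $w[t_i,t_j)$ is
an accepting $\eps$-loop for all large $j$. So $x$ is accepting.

Now let $\eta:=\frac12(\gamma/n^2)^n$ and fix $i$ with $n\alpha_i/\gamma\leq\eta$. At
time $t_i$, start $n$ independent runs of $\cA$, each in a uniformly chosen state of
$S$. Let $\bar X_t$ be the tuple of their states, and let $\nu_t$ be the distribution
of each entry. Let $\sigma$ be the first time $t\geq t_i$ with
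$(d_t,\set(\bar X_t))\not\reach x$. Note that $\sigma>t_i$. The run $Y$ of $\cB_x$
from $(d,\bar X_{t_i})$ equals $(d_t,\bar X_t)$ for $t<\sigma$ and dies at time
$\sigma$.

Let $j>i$. If $\sigma\leq t_j$, then by \eqref{eq:gap} and the Markov property at
time $\sigma$, some entry of $\bar X_{t_j}$ lies outside $S$ with conditional
probability at least $\gamma$. Hence $\gamma\Pr(\sigma\leq t_j)\leq n\alpha_i$. Letting
$j\to\infty$ gives $\Pr(\sigma<\infty)\leq\eta$.

For $t\geq t_i$ let $T_t:=\{q\mid\nu_t(q)\geq\gamma/n^2\}$. This set is non-empty and
$\nu_t(Q\setminus T_t)<\gamma/n$. So for every $q\in S$,
\[ \delta(q,w[t_i,t),Q\setminus T_t)\leq|S|\cdot\nu_t(Q\setminus T_t)<\gamma, \]
and \eqref{eq:gap} gives $x\reach(d_t,T_t)$. For every $\bar q\in T_t^n$ we have
\[ \Pr(Y_t=(d_t,\bar q))\geq(\gamma/n^2)^n-\Pr(\sigma<\infty)\geq\eta . \]
In particular, these pairs belong to $P$. Thus Lemma~\ref{lem:test}(1) applies, and
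$w\in K_x$.
\qed
\end{proof}

For an accepting $x$, let $\Lambda_{x,\eps}$ be the set of infinite words all of
whose prefixes can be extended to an $\eps$-loop at $x$. The next lemma is the only
place in this subsection where topology is used. It adapts Landweber's diagonal
argument \cite{landweber} to loops with summable errors.

\begin{lemma}
\label{lem:diag}
Let $x=(d,S)$ be accepting and $L\subseteq Z\in\Stwo$. There are $\eps\in\,]0,1]$ and
$p\in\Sigma^*$ with $[p]=d$ and $p\Lambda_{x,\eps}\subseteq Z$.
\end{lemma}
\begin{proof}
Assume the contrary, and write $Z=\bigcup_{m\geq1}Z_m$ with closed sets $Z_m$. We
define words $p_0,p_1,\dots$ with $[p_m]=d$. Choose $p_0$ with $\mu_{p_0}(S)>0$. Given
$p_{m-1}$, the assumption yields $v\in\Lambda_{x,2^{-m}}$ with $p_{m-1}v\notin Z_m$. As
$Z_m$ is closed, $v$ has a prefix $v'$ with
$p_{m-1}v'\Sigma^\omega\cap Z_m=\emptyset$. Extend $v'$ to a $2^{-m}$-loop $z_m$, take
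an accepting $2^{-m}$-loop $z'_m$, and put $p_m:=p_{m-1}z_mz'_m$.

The limit $w$ of the words $p_m$ lies in no $Z_m$. With probability at least
\[ \mu_{p_0}(S)\prod_{m\geq1}(1-2^{-m})^2>0, \]
the run on $w$ is in $S$ after $p_0$ and after each loop, and visits a final state
on each $z'_m$. So $w\in L\setminus Z$, a contradiction.
\qed
\end{proof}

\begin{lemma}
\label{lem:sound}
Let $x$ be accepting, and let $Z\in\Stwo$ be a $\cD$-saturated superset of $L$. Then
$K_x\subseteq Z$.
\end{lemma}
\begin{proof}
Let $x=(d,S)$, take $\eps$ and $p$ from Lemma~\ref{lem:diag}, and put
$\beta:=\eps/(3n^2)$. Let $w\in K_x$. By Lemma~\ref{lem:test}(2) there are a time $t$
and a set $T$ with $x\reach(d_t,T)$ such that all states of $\{d_t\}\times T^n$ belong
to $P$ and have $\loss_t<\beta^n$ in $\cB_x$. Choose $u$ with $d\cdot u=d_t$ and
$\delta(q,u,T)\geq1-\eps/3$ for all $q\in S$. We claim that
$u\,w[t,\infty)\in\Lambda_{x,\eps}$.

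Let $t'\geq t$ and $v:=w[t,t')$. Let $\nu$ be the distribution of $\cA$ after reading
$v$ from the uniform distribution on $T$, and let $T':=\{q\mid\nu(q)\geq\beta\}$. This
set is non-empty, and for $q\in T$ we have
\[ \delta(q,v,Q\setminus T')\leq n\cdot\nu(Q\setminus T')\leq n^2\beta=\eps/3 . \]
Choose $\bar q\in Q^n$ with $\set(\bar q)=T'$. With probability at least $\beta^n$, a
tuple of $n$ independent runs, started uniformly in $T$, reaches $\bar q$ on $v$. The
corresponding run of $\cB_x$ dies with probability less than $\beta^n$. Therefore
$(d_{t'},\bar q)\in P$, which means that $(d_{t'},T')\reach x$. So there is a word
$v'$ with $d_{t'}\cdot v'=d$ and $\delta(q,v',S)\geq1-\eps/3$ for all $q\in T'$. Then
$uvv'$ is an $\eps$-loop at $x$. As $t'$ was arbitrary, the claim follows.

We obtain $pu\,w[t,\infty)\in Z$. Since $[pu]=d_t$ and $Z$ is $\cD$-saturated, also
$w\in Z$.
\qed
\end{proof}

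\begin{theorem}[Weak hull]
\label{thm:hull}
Let $L\in\LL^{>0}(\PBA)$ be $\cD$-saturated. Among the $\cD$-saturated $\Stwo$ sets
that contain $L$ there is a least one, and it belongs to $\LL^{>0}(\PWA)$.
\end{theorem}
\begin{proof}
Let $K:=\Sat_\cD(\bigcup_xK_x)$, where $x$ ranges over the accepting configurations.
Then $K$ is $\cD$-saturated and $K\in\WW\subseteq\Stwo$. It contains $L$ by
Lemma~\ref{lem:complete}. By Lemma~\ref{lem:sound}, it is contained in every
$\cD$-saturated $\Stwo$ superset of $L$.
\qed
\end{proof}

If $L$ is itself in $\Stwo$, then it equals its hull. Using
Proposition~\ref{prp:known} and passing to complements, we obtain the probabilistic
form of Landweber's theorem.

\begin{corollary}
\label{cor:landweber}
$\LL^{>0}(\PBA)\cap\Stwo=\LL^{>0}(\PWA)$ and
$\LL^{>0}(\PBA)\cap\Ptwo=\LL^{=1}(\PBA)$.
\end{corollary}

\subsection{The parity index}

For the higher levels we take hulls repeatedly. This produces a descending chain of
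weak languages, similar to the chains of co-Büchi languages that Ehlers and Schewe
\cite{es} associate with regular languages. The argument works more generally for
separation. We say that a set \emph{separates $L$ from $L'$} if it contains $L$ and
is disjoint from $L'$.

\begin{theorem}
\label{thm:sep}
Let $L,L'\in\LL^{>0}(\PBA)$ and $k\geq0$. If a set in $\Diff_k(\Stwo)$ separates $L$
from $L'$, then so does a set in $\Diff_k(\WW)$.
\end{theorem}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $Z\setminus Y$ separate $L$
from $L'$, where $Z\in\Stwo$ and $Y\in\Diff_{k-1}(\Stwo)$. Then $L\subseteq Z$,
$L\cap Y=\emptyset$ and $L'\cap Z\subseteq Y$. Choose a skeleton $\cD$ for which both
$L$ and $L'$ are saturated.

Write $Z$ as a countable union of closed sets $Z_m$. Then $\Sat_\cD(Z)$ is the union
of the closed sets $\{u'v\mid uv\in Z_m\}$ with $[u]=[u']$. Enumerate these sets as
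$C_1,C_2,\dots$, and let $g_j:C_j\to Z$ be the corresponding map $u'v\mapsto uv$. It
is continuous and changes neither membership in $L$ nor membership in $L'$. The sets
$C'_j:=C_j\setminus\bigcup_{i<j}C_i$ form a partition of $\Sat_\cD(Z)$ into $\Stwo$
sets. Hence the operation
\[ V\ \mapsto\ V^*:=\bigcup_j\bigl(C'_j\cap g_j^{-1}(V)\bigr) \]
preserves $\Stwo$ and commutes with set differences. It follows that
$Y^*\in\Diff_{k-1}(\Stwo)$. Moreover, $Y^*$ contains $L'\cap\Sat_\cD(Z)$ and is
disjoint from $L$.

Let $K\in\WW$ be the hull of $L$ from Theorem~\ref{thm:hull}. As $\Sat_\cD(Z)$ is a
saturated $\Stwo$ superset of $L$, it contains $K$. So $Y^*$ separates $L'\cap K$ from
$L$, and both languages are in $\LL^{>0}(\PBA)$. By induction, some
$Y'\in\Diff_{k-1}(\WW)$ also separates $L'\cap K$ from $L$. Then $K\setminus Y'$
separates $L$ from $L'$.
\qed
\end{proof}

We can now state the main result.

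\begin{theorem}[Topological complexity and parity index]
\label{thm:main}
For $L\in\LL^{>0}(\PBA)$ and $k\geq1$, the following are equivalent.
\begin{enumerate}
\item $L\in\Diff_k(\Stwo)$.
\item $L\in\Diff_k(\LL^{>0}(\PWA))$.
\item $L$ is accepted by a 0/1 PPA with priorities in $\{h-k,\dots,h\}$ for some odd
  $h\geq k$.
\end{enumerate}
Dually, the complement of $L$ is in $\Diff_k(\Stwo)$ iff $L$ has a 0/1 PPA with
priorities in $\{h-k,\dots,h\}$ for some even $h\geq k$.
\end{theorem}
\begin{proof}
For (1)$\Rightarrow$(2), apply Theorem~\ref{thm:sep} to $L$ and its complement. The
converse holds because $\WW\subseteq\Stwo$.

(2)$\Rightarrow$(3): Let $K_1\supseteq\dots\supseteq K_k$ be a chain in $\WW$ such that
$w\in L$ iff the number $m(w)$ of sets $K_i$ containing $w$ is odd. Take a 0/1 PCA for
each $K_i$ and run them in parallel. Fix an odd $h\geq k$. A product state gets the
priority $h-i+1$ if $i$ is the least index of a bad component, and $h-k$ if there is
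no bad component. Almost surely, exactly the components $i>m(w)$ are bad infinitely
often. So almost surely the largest priority seen infinitely often is $h-m(w)$, which
is even iff $w\in L$.

(3)$\Rightarrow$(2): For $1\leq i\leq k$, let $K_i$ be the set of words on which the
automaton, with positive probability, eventually sees only priorities $\leq h-i$.
These sets form a chain in $\LL^{>0}(\PCA)=\WW$. If $w$ lies in exactly $m$ of them,
then with positive probability the largest priority seen infinitely often is $h-m$.
Since the automaton is 0/1, it accepts $w$ iff $m$ is odd.

The last statement follows by passing to the dual automaton.
\qed
\end{proof}

For regular $L$, condition (1) also characterizes the deterministic automata with the
priorities in (3) \cite{wagner}. So the 0/1 index extends the classical parity index
to all of $\LL^{>0}(\PBA)$.

Two sets are \emph{Wadge equivalent} if each is the preimage of the other under a
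continuous map. This is a much finer classification, and for regular languages it
gives Wagner's hierarchy. The following result uses only finite index and the
topological upper bound. Its analogue for max-regular languages was proved in
\cite{cdfm}.

\begin{proposition}
\label{prp:wadge}
Every language in $\LL^{>0}(\PBA)$ is Wadge equivalent to a regular language.
\end{proposition}
\begin{proof}[sketch]
Within each SCC of its skeleton, the language is equivalent to a parity condition.
These conditions can be combined along the skeleton. The full proof is in
Appendix~\ref{app:wadge}.
\qed
\end{proof}

\section{Threshold Semantics}
\label{sec:thr}

\subsection{Languages of finite index}

Recall that $\LL^{>0}(\PBA)\subseteq\FF$. Among threshold languages, the converse
inclusion holds as well.

\begin{theorem}[Myhill--Nerode theorem for PBA]
\label{thm:nerode}
A threshold language belongs to $\LL^{>0}(\PBA)$ iff it has finite index.
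\end{theorem}
\begin{proof}
Both properties are preserved under complement. So, by duality, it suffices to
consider a $\cD$-saturated language $L=L^{>\lambda}(\cA)$, where $\cA$ is a PPA with
$n$ states. Call a pair $(d,S)$ \emph{heavy} if there is a word $u$ with $[u]=d$ and
$\mu_u(S)>\lambda$. Fix such a word for each of the finitely many heavy pairs, and
choose $\eps>0$ such that $(1-\eps)\mu_u(S)>\lambda$ for all of them.

For a word $w$, consider $n$ independent runs of $\cA$, with tuple of states
$\bar X_t$ at time $t$. Let $E_w$ be the event that all $n$ runs are accepting and that
$(d_t,\set(\bar X_t))$ is heavy for infinitely many $t$. We claim that
\begin{equation}
\label{eq:heavy}
 w\in L\iff\Pr(E_w)>0 .
\end{equation}

Let $\Pr(E_w)>0$. By Lévy's law, almost surely on $E_w$ the value of $\acc_t$ tends to
1 along each of the $n$ runs. So there are a time $t$ and a heavy pair $(d_t,S)$ with
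$\acc_t(q)\geq1-\eps$ for all $q\in S$. For the word $u$ chosen for this pair, we get
$\cA(u\,w[t,\infty))>\lambda$. By saturation, $w\in L$.

Conversely, let $w\in L$, and take $d$, $S$, $t_i$ and $m$ from Lemma~\ref{lem:limit}.
The pair $(d,S)$ is heavy, because $\Pr(X_{t_i}\in S)$ tends to $\cA(w)>\lambda$. Choose
$\bar q=(q_1,\dots,q_n)$ with $\set(\bar q)=S$. The probability that
$\bar X_{t_i}=\bar q$ and that all $n$ runs accept tends to $\prod_jm(q_j)>0$. By
Fatou's lemma, with positive probability this happens for infinitely many $i$. This
proves \eqref{eq:heavy}.

The event $E_w$ is given by a regular condition on the runs of the product of $\cD$
with $n$ copies of $\cA$. Hence $L\in\LL^{>0}(\PBA)$ by
Proposition~\ref{prp:known}(1).
\qed
\end{proof}

A PBA is \emph{countably ambiguous} if it has at most countably many accepting runs on
each word. Such automata accept regular languages under positive semantics, but not in
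general under threshold semantics \cite{lp}. Applying the argument of \cite{lp} to the
product above shows exactly when they do.

\begin{corollary}
\label{cor:regular}
Let $\cA$ be a countably ambiguous PBA and $\lambda\in\,]0,1[$. Then
$L^{>\lambda}(\cA)$ is regular iff it has finite index.
\end{corollary}
\begin{proof}
Regular languages have finite index. Conversely, suppose that the index is finite, so
that \eqref{eq:heavy} holds. The event $E_w$ is a countable set of runs of the product.
It therefore has positive probability iff one of its runs has. A single run has positive
probability iff from some point on all its transitions have probability 1. A
nondeterministic Büchi automaton can guess such a run and check that it is in $E_w$.
\qed
\end{proof}

Combining Theorem~\ref{thm:nerode} with Corollary~\ref{cor:landweber}, we can identify
the finite index part of the threshold classes.

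\begin{theorem}
\label{thm:classes}
The following holds for every $\lambda\in\,]0,1[$.
\begin{enumerate}
\item $\LL^{>\lambda}(\PBA)\cap\FF=\LL^{>0}(\PBA)$.
\item $\LL^{>\lambda}(\PWA)\cap\FF=\LL^{>\lambda}(\PCA)\cap\FF=\LL^{>0}(\PWA)$.
\item $\LL^{\geq\lambda}(\PWA)\cap\FF=\LL^{\geq\lambda}(\PBA)\cap\FF=\LL^{=1}(\PBA)$.
\end{enumerate}
In particular, $\LL^{>\lambda}(\PWA)\cap\LL^{>0}(\PBA)=\LL^{>0}(\PWA)$, as conjectured
in \cite[Fig.~3]{lp}.
\end{theorem}
\begin{proof}
An automaton with positive semantics becomes one with threshold $\lambda$ if it is
started in a new accepting sink with probability $\lambda$. This preserves weakness and
gives the inclusions from right to left in (1) and (2). The other inclusion in (1) is
Theorem~\ref{thm:nerode}. A language in $\LL^{>\lambda}(\PCA)\cap\FF$ is in
$\LL^{>0}(\PBA)$ by the same theorem, and in $\Stwo$ by Proposition~\ref{prp:known}(4).
By Corollary~\ref{cor:landweber} it is in $\LL^{>0}(\PWA)$, which proves (2). Statement
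(3) is the dual of (2) for the threshold $1-\lambda$. The final claim follows from (2)
and $\LL^{>0}(\PWA)\subseteq\LL^{>0}(\PBA)\subseteq\FF$.
\qed
\end{proof}

Table~\ref{tab:summary} summarizes the classification.

\begin{table}[t]
\centering
\begin{tabular}{l|l|l}
The language is in\ & \ iff it is accepted by & \ Reference\\\hline
$\Stwo\cap\Ptwo$ & \ a deterministic weak automaton & \ \cite{staiger}\\
$\Stwo$ & \ a PWA with positive semantics & \ Corollary~\ref{cor:landweber}\\
$\Ptwo$ & \ a PBA with almost-sure semantics & \ Corollary~\ref{cor:landweber}\\
$\Diff_k(\Stwo)$ & \ a 0/1 PPA with priorities $h-k,\dots,h$ for odd $h$\ \ &
  \ Theorem~\ref{thm:main}
\end{tabular}
\medskip
\caption{Topology and automata for threshold languages of finite index. By
Theorem~\ref{thm:nerode}, these are exactly the languages in $\LL^{>0}(\PBA)$.}
\label{tab:summary}
\end{table}

\subsection{Languages of infinite index}

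By Proposition~\ref{prp:known}(4), the language $L^{>\lambda}(\cA)$ of a PBA is a
countable union of $\Ptwo$ sets. In fact, the upper bound known for regular languages
holds for all threshold languages, whatever their index.

\begin{theorem}
\label{thm:bc}
Every threshold language is a Boolean combination of $\Stwo$ sets.
\end{theorem}
\begin{proof}[sketch]
For each priority $p$, we partition the words according to the largest number of
independent runs that can avoid each other forever while seeing only priorities
$\leq p$. On each cell of the resulting finite partition, the condition
$\cA(w)>\lambda$ is relatively $\Stwo$. The full proof is in Appendix~\ref{app:bc}.
\qed
\end{proof}

However, for infinite index the topological class no longer determines the acceptance
condition. The following $\Stwo$ language has a threshold PPA, but no threshold PWA and
not even a PBA with strict threshold.

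\begin{proposition}
\label{prp:example}
Let $L$ consist of the words $a^ib^j\$v$ with $v\in\{a,b\}^\omega$ such that $j<i$, or
$j<2i$ and $v$ contains only finitely many $b$. For all $\lambda\in\,]0,1[$ we have
$L\in\LL^{>\lambda}(\PCA)$ and $L\notin\LL^{>\lambda}(\PBA)$.
\end{proposition}
\begin{proof}
We first describe a PCA. It rejects all words outside $a^*b^*\$\{a,b\}^\omega$ and
chooses one of two branches with probability $\frac12$ each. In the first branch, each
$b$ before $\$$ leads to rejection with probability $\frac12$, and all other runs
accept. The second branch starts with two tokens, and each $a$ before $\$$ removes each
remaining token independently with probability $\frac12$. After $\$$, it accepts if the
first token is gone and rejects if both are left. Otherwise it accepts iff $b$ occurs
finitely often. The probability of accepting $a^ib^j\$v$ is
\[ \tfrac12(1+2^{-j}-2^{-i})\qquad\text{or}\qquad\tfrac12(1+2^{-j}-4^{-i}), \]
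according to whether $v$ contains infinitely or finitely many $b$. So the threshold
$\frac12$ defines $L$. Other thresholds are obtained by starting in an accepting or
rejecting sink with a suitable probability.

Now assume that $L=L^{>\lambda}(\cA)$ for a PBA $\cA$ with $n$ states. For
$v\in\{a,b\}^\omega$ let $y_q(v)$ be the probability of accepting $v$ from $q$. For
rational $c$, the set $G_{q,c}:=\{v\mid y_q(v)\geq c\}$ is in $\Ptwo$. It is thus
comeager in its closure $\mathrm{cl}(G_{q,c})$, and so
$\mathrm{cl}(G_{q,c})\setminus G_{q,c}$ is meager. By Baire's theorem there is a word
$v$ with infinitely many $b$ that avoids all these countably many meager sets. The words
$v_m:=v[0,m)a^\omega$ converge to $v$, and the choice of $v$ gives
\[ \limsup_{m\to\infty}y_q(v_m)\leq y_q(v)\qquad\text{for all }q\in Q. \]

Fix $i:=n+1$ and let $g(j):=\cA(a^ib^j\$v)-\lambda$. Then $g(n)>0$. For $i\leq j<2i$ we
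have $a^ib^j\$v\notin L$, so $g(j)\leq0$. We also have $a^ib^j\$v_m\in L$ for all $m$,
so $g(j)\geq0$ by the inequality above. Thus $g(n+1)=\dots=g(2n)=0$.

Let $M$ be the stochastic $n\times n$ matrix of the letter $b$. Then $g(j)$ is a fixed
linear function of $M^j$. By the Cayley--Hamilton theorem, $M^n$ is a linear combination
of $M^{n+1},\dots,M^{2n}$. Hence $g(n)=0$, a contradiction.
\qed
\end{proof}

It was left open in \cite{lp} whether the following two inclusions are strict.

\begin{corollary}
$\LL^{=1}(\PWA)\subsetneq\LL^{\geq\lambda}(\PWA)\subsetneq\LL^{\geq\lambda}(\PBA)$ for
all $\lambda\in\,]0,1[$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prp:known}(3) and duality, the middle class contains a language of
infinite index and the first class does not. The complement of the language in
Proposition~\ref{prp:example} lies in the last class, but not in the middle one.
\qed
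\end{proof}

\section{Conclusion}
\label{sec:concl}

The languages of positive PBA are exactly the threshold languages of finite index, and
for them topological complexity and acceptance conditions match as they do for regular
languages. Positive weak automata take the place of deterministic co-Büchi automata, and
0/1 automata take the place of deterministic parity automata.

Our translation into weak automata is not effective as it stands. It depends on the
relation $\reach$, and deciding this relation includes the undecidable value~1 problem
\cite{go}. We do not know whether an equivalent PWA can be computed from a PBA whose
language is promised to be in $\Stwo$. For infinite index, we also leave open whether
every $\Stwo$ language in $\LL^{>\lambda}(\PBA)$ belongs to $\LL^{>\lambda}(\PWA)$.

\begin{thebibliography}{99}

\bibitem{bg}
Baier, C., Größer, M.: Recognizing $\omega$-regular languages with probabilistic
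automata. In: LICS 2005 (2005)

\bibitem{bgb}
Baier, C., Größer, M., Bertrand, N.: Probabilistic $\omega$-automata. J. ACM
\textbf{59}(1) (2012)

\bibitem{barua}
Barua, R.: The Hausdorff--Kuratowski hierarchy of $\omega$-regular languages and a
hierarchy of Muller automata. Theor. Comput. Sci. \textbf{96}, 345--360 (1992)

\bibitem{blackwell}
Blackwell, D.: Finite non-homogeneous chains. Ann. of Math. \textbf{46} (1945)

\bibitem{cdfm}
Cabessa, J., Duparc, J., Facchini, A., Murlak, F.: The Wadge hierarchy of max-regular
languages. In: FSTTCS 2009. LIPIcs, vol.~4, pp. 121--132 (2009)

\bibitem{csv}
Chadha, R., Sistla, A.P., Viswanathan, M.: Power of randomization in automata on
infinite strings. Log. Methods Comput. Sci. \textbf{7}(3:22) (2011)

\bibitem{csv-th}
Chadha, R., Sistla, A.P., Viswanathan, M.: Probabilistic Büchi automata with
non-extremal acceptance thresholds. In: VMCAI 2011 (2011)

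\bibitem{es}
Ehlers, R., Schewe, S.: Natural colors of infinite words. In: FSTTCS 2022 (2022)

\bibitem{go}
Gimbert, H., Oualhadj, Y.: Probabilistic automata on finite words: decidable and
undecidable problems. In: ICALP 2010 (2010)

\bibitem{kechris}
Kechris, A.S.: Classical Descriptive Set Theory. Springer (1995)

\bibitem{landweber}
Landweber, L.H.: Decision problems for $\omega$-automata. Math. Syst. Theory
\textbf{3} (1969)

\bibitem{lp}
Löding, C., Pirogov, A.: Ambiguity, weakness, and regularity in probabilistic Büchi
automata. In: FoSSaCS 2020 (2020). Full version: arXiv:2004.13692

\bibitem{mh}
Miyano, S., Hayashi, T.: Alternating finite automata on $\omega$-words. Theor. Comput.
Sci. \textbf{32} (1984)

\bibitem{pw}
Propp, J.G., Wilson, D.B.: Exact sampling with coupled Markov chains and applications
to statistical mechanics. Random Struct. Algorithms \textbf{9} (1996)

\bibitem{rabin}
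Rabin, M.O.: Probabilistic automata. Inf. Control \textbf{6} (1963)

\bibitem{staiger}
Staiger, L.: Finite-state $\omega$-languages. J. Comput. Syst. Sci. \textbf{27} (1983)

\bibitem{wagner}
Wagner, K.: On $\omega$-regular sets. Inf. Control \textbf{43} (1979)

\end{thebibliography}

\appendix

\section{Proof for Proposition~\ref{prp:wadge}}
\label{app:wadge}

Let $L\in\LL^{>0}(\PBA)$ be $\cD$-saturated. By Proposition~\ref{prp:known}(4), $L$ is a
Boolean combination of $\Stwo$ sets. For a finite interval $I\subseteq\mathbb{N}$, let
$\Par(I)\subseteq I^\omega$ be the set of sequences whose limit superior is even. If
$|I|=k+1$ and $\max I$ is odd, then $\Par(I)$ is complete for $\Diff_k(\Stwo)$ under
continuous reductions. Indeed, every $\Stwo$ set reduces to ``finitely many ones'', and
the reductions for a chain can be combined as in the proof of Theorem~\ref{thm:main}.

Let $C$ be an SCC of $\cD$ that contains a cycle. For $d\in C$, let $\Omega_d$ be the
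non-empty closed set of words whose run from $d$ stays in $C$. Let $L_d$ be the set of
those $v\in\Omega_d$ with $uv\in L$ for $[u]=d$. We regard $L_d$ as a subset of the space
$\Omega_d$. For $d,d'\in C$, the sets $L_d$ and $L_{d'}$ reduce to each other by adding a
prefix.

\paragraph{Each $L_d$ is Wadge equivalent to $\Par(I_C)$, for an interval $I_C$.}
Let $k$ be minimal such that $L_d$ or $\Omega_d\setminus L_d$ is in $\Diff_k(\Stwo)$.
This number does not depend on $d\in C$. If $k=0$, a one-element interval will do. Let
$k\geq1$. We show that only one of the two sets is in $\Diff_k(\Stwo)$.

Otherwise $L_d=Z\setminus Y$ and $\Omega_d\setminus L_d=Z'\setminus Y'$ with
$Z,Z'\in\Stwo$ and $Y,Y'\in\Diff_{k-1}(\Stwo)$. As $Z\cup Z'=\Omega_d$, Baire's theorem
shows that one of these sets contains $u\Omega_{d'}$ for some $u$ with
$d'=d\cdot u\in C$. By symmetry, say that $Z$ does. On $u\Omega_{d'}$ the complement of
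$L_d$ then coincides with $Y$. So $\Omega_{d'}\setminus L_{d'}\in\Diff_{k-1}(\Stwo)$,
contrary to the choice of $k$.

Wadge's lemma \cite[21.14]{kechris} says that for Borel subsets $A$ and $B$ of
zero-dimensional Polish spaces, $A$ reduces to $B$ or $B$ reduces to the complement of
$A$. Hence the one set among $L_d$ and $\Omega_d\setminus L_d$ that is in
$\Diff_k(\Stwo)$ is complete for this class. So we can take for $I_C$ an interval of
$k+1$ numbers whose maximum has the appropriate parity.

\paragraph{The regular language.}
Let $J$ be a finite interval containing all $I_C$. The \emph{$C$-value} of $p\in J$ is
the element of $I_C$ closest to $p$. Define $R\subseteq(\Sigma\times J)^\omega$ as
follows. For a word $(a_0,p_0)(a_1,p_1)\ldots$, let $C$ be the SCC in which the run of
$\cD$ on $a_0a_1\ldots$ eventually stays. The word is in $R$ iff the sequence of the
$C$-values of $p_0,p_1,\dots$ is in $\Par(I_C)$. Clearly $R$ is regular.

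We describe both reductions as online procedures. To reduce $L$ to $R$, copy the input
letters to the first component. Whenever the run of $\cD$ starts in or enters an SCC $C$
with a cycle, at a state $d$, start the reduction of $L_d$ to $\Par(I_C)$ on the remaining
input. Write its output to the second component, one symbol per step, and write
$\min I_C$ when no symbol is available. In SCCs without a cycle, write any element of
$J$. The padding does not affect the parity condition, and the reduction started in the
last SCC determines membership.

To reduce $R$ to $L$, follow the run of $\cD$ on the first component. Whenever it starts
in or enters an SCC $C$, at a state $d$, extend the output to a word $u$ with $[u]=d$.
If $C$ has a cycle, continue with the reduction of $\Par(I_C)$ to $L_d$, applied to the
$C$-values of the second component. This reduction only produces prefixes of words in
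$\Omega_d$, so the run on the output stays in $C$ and can follow the input into the next
SCC. Again the last SCC determines membership.
\qed

\section{Proof for Theorem~\ref{thm:bc}}
\label{app:bc}

By duality it suffices to consider $L^{>\lambda}(\cA)$ for a PPA $\cA$ with $n$ states.
Fix $p\in\mathbb{N}$. Call a run \emph{low} if it eventually sees only priorities
$\leq p$, and let $f_p(w)$ be the probability that the run $X$ on $w$ is low. Each set
$\{w\mid f_p(w)>c\}$ is in $\Stwo$ by Proposition~\ref{prp:known}(4). We show that, on the
cells of a finite partition, the same holds for $\{w\mid f_p(w)<c\}$.

For a time $t$ and a tuple $\bar q\in Q^j$, start runs $Y^1,\dots,Y^j$ in $\bar q$ at time
$t$, independently of each other and of $X$. Two runs \emph{meet} if they are in the same
state at the same time $\geq t$. Define
\begin{align*}
 \alpha(w,t,\bar q)&:=\Pr(\text{two of the $Y^i$ meet, or some $Y^i$ sees a priority}>p),\\
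 \beta(w,t,\bar q)&:=\Pr(\text{$X$ meets some $Y^i$}).
\end{align*}
As functions of $w$, both are increasing limits of continuous functions. So the sets
$\{w\mid\alpha\leq c\}$ and $\{w\mid\alpha+\beta\leq c\}$ are closed. Let $E_{p,j}$ be the
set of words with $\alpha(w,t,\bar q)<1$ for some $t$ and some $\bar q\in Q^j$. These are
$\Stwo$ sets, and
\[ \Sigma^\omega=E_{p,0}\supseteq E_{p,1}\supseteq\dots\supseteq E_{p,n+1}=\emptyset . \]
We claim that for $w\in E_{p,j}\setminus E_{p,j+1}$,
\begin{equation}
\label{eq:inf}
 f_p(w)=\inf_{t\in\mathbb{N},\ \bar q\in Q^j}\bigl(\alpha(w,t,\bar q)+\beta(w,t,\bar q)\bigr).
\end{equation}

For ``$\leq$'', suppose that with positive probability $X$ is low and neither of the two
events defining $\alpha$ and $\beta$ occurs. Then from some time on, with positive
probability, the $j+1$ runs $X,Y^1,\dots,Y^j$ never meet and see only priorities $\leq p$.
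By the Markov property, this gives $w\in E_{p,j+1}$, which is excluded. Hence
$f_p(w)\leq\alpha+\beta$.

For ``$\geq$'', let $\eps>0$. Since $w\in E_{p,j}$, Lévy's law yields $t$ and
$\bar q\in Q^j$ with $\alpha(w,t,\bar q)<\eps$. Let $\sigma$ be the first time at which $X$
meets some $Y^i$, and let $\iota$ be the least such index at that time. Given the history
up to $\sigma$, the runs $X$ and $Y^\iota$ have the same probability of being low.
Therefore
\[ \Pr(\sigma<\infty,\ X\text{ is not low})
   =\Pr(\sigma<\infty,\ Y^\iota\text{ is not low})\leq\alpha . \]
So $\beta\leq f_p(w)+\alpha$, and $\alpha+\beta<f_p(w)+2\eps$. This proves \eqref{eq:inf}.

By \eqref{eq:inf}, on $E_{p,j}\setminus E_{p,j+1}$ the set $\{w\mid f_p(w)<c\}$ agrees with
the $\Stwo$ set
\[ \bigcup_{t,\,\bar q,\,m\geq1}
   \{w\mid\alpha(w,t,\bar q)+\beta(w,t,\bar q)\leq c-1/m\}. \]
Take the common refinement of these partitions for all $p$ up to the largest priority of
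$\cA$. It has finitely many cells, each a Boolean combination of $\Stwo$ sets. With
$f_{-1}:=0$, and with $p$ in the same range, we have
\[ \cA(w)=\sum_{p\text{ even}}\bigl(f_p(w)-f_{p-1}(w)\bigr). \]
So $\cA(w)>\lambda$ is a countable disjunction of finite conjunctions of conditions
$f_p(w)>c$ and $f_p(w)<c$ with rational $c$. On each cell it therefore agrees with a
$\Stwo$ set. Hence $L^{>\lambda}(\cA)$ is a Boolean combination of $\Stwo$ sets.
\qed

\end{document}
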